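\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\Vsp}{V^{s,p}}
\newcommand{\Vo}{V^{s,p}_0}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\Wloc}{W^{s,p}_{\rm loc}}
\newcommand{\Lt}{L^{p-1}_{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\simle}{\lesssim}
\renewcommand{\phi}{\varphi}
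\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title{Asymptotics and cluster sets at irregular boundary points
for nonlocal Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
For equations of fractional $p$-Laplace type with measurable kernels,
Bj\"orn, Bj\"orn and Kim showed that every boundary point is regular,
semiregular or strongly irregular. We sharpen this trichotomy to an
asymptotic formula of Frostman type. Near any boundary point, every
solution is asymptotically a convex combination of its boundary value and
one further number. The coefficient is the same for all solutions, and its
cluster set is $\{0\}$, $\{1\}$ or $[0,1]$ in the three respective cases.
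The formula holds for all $0<s<1<p<\infty$, for Sobolev and Perron
solutions, and for unbounded data. In particular, it answers the question
about universal sequences left open by those authors. We also obtain an
error estimate which is uniform over all bounded open sets, and a version
for discontinuous data.}

\section{Introduction}

This paper describes how solutions of nonlocal nonlinear Dirichlet problems
behave at an arbitrary boundary point. We consider the operators
\[
\LL u(x)=2\,\mathrm{p.v.}\int_{\Rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\,dy,
\]
where $n\ge1$, $0<s<1<p<\infty$, and $k$ is symmetric and measurable with
\begin{equation}\label{eq-k}
\Lambda^{-1}\le k(x,y)|x-y|^{n+sp}\le\Lambda .
\end{equation}

Let $\Om\subset\Rn$ be a nonempty bounded open set. Given exterior data $g$
in the energy space $\Vsp(\Om)$, let $Hg$ be the Sobolev solution of
$\LL u=0$ in $\Om$. At $x_0\in\bdy\Om$ one may ask whether, for all
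$g\in\Vsp(\Om)\cap C(\Rn)$,
\begin{enumerate}
\item[(I)] $Hg(x)$ has a limit as $\Om\ni x\to x_0$;
\item[(II)] $Hg(y_j)\to g(x_0)$ along some sequence $\Om\ni y_j\to x_0$.
\end{enumerate}
The point is \emph{regular} if both conditions hold, \emph{semiregular} if
only (I) holds and \emph{strongly irregular} if only (II) holds. The
trichotomy of Bj\"orn--Bj\"orn--Kim~\cite[Theorem~1.1]{BBK2} says that there
is no fourth possibility. They also showed that a single sequence in (II)
serves all bounded $g$, and all $g$ if $p=2$
\cite[Theorems~7.2 and~7.3]{BBK2}, and they left unbounded $g$ with $p\ne2$
as an open question.

At a strongly irregular point, the trichotomy exhibits one cluster value of
$Hg$. We determine all cluster values, and the sequences along which they
are attained. By a \emph{solution with data $g$} we mean a function $u$ of
one of the following two kinds (see Sections~\ref{sect-prelim}
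and~\ref{sect-DP} for the definitions).
\begin{enumerate}
\item[(S)] $g\in\Vsp(\Om)$, $u-g\in\Vo(\Om)$, and $u$ is a continuous
solution of $\LL u=f$ in $\Om$, where $f\in L^q(\Rn)$ and
$\max\{1,n/sp\}<q<\infty$.
\item[(P)] $g$ belongs to the tail space $\Lt(\Om^c)$, and $u$ is one of the
Perron solutions $\uP g$ and $\lP g$ and is not identically $\pm\infty$ in
$\Om$. Here $f=0$.
\end{enumerate}
Pointwise conditions on $g$ refer to the set where it is defined, which is
$\Rn$ in (S) and $\Om^c$ in (P). Everything will be expressed through the
single function
\[
w=Hg_0,\quad\text{where } g_0(x)=\min\{1,(\dist(x,\Om)-1)_+\}.
\]
Note that $0\le w\le1$. For $x_0\in\bdy\Om$ we let
\[
m=\limsup_{\Om\ni x\to x_0}w(x)
\quad\text{and}\quad
\theta=\begin{cases}\min\{w/m,1\},&\text{if }m>0,\\
0,&\text{if }m=0.\end{cases}
\]
The \emph{cluster set} of a function at $x_0$ consists of its limits along
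sequences $\Om\ni y_j\to x_0$. The following is our main result.

\begin{thm}\label{thm-main}
\textup{(Asymptotic trichotomy)} Let $x_0\in\bdy\Om$.
\begin{enumerate}
\item[\rm(a)] The cluster set of $\theta$ at $x_0$ is $\{0\}$, $\{1\}$ or
$[0,1]$. In these cases $x_0$ is regular, semiregular and strongly
irregular, respectively.
\item[\rm(b)] If $u$ is a solution with data $g$, and $g$ is finite and
continuous at $x_0$, then there is $\ell\in\R$ such that
\begin{equation}\label{eq-main}
u(x)=(1-\theta(x))g(x_0)+\theta(x)\ell+o(1),
\quad\text{as }\Om\ni x\to x_0.
\end{equation}
If $x_0$ is irregular, then
\begin{equation}\label{eq-ell}
\ell=\ell(u):=\lim_{r\to0}\fint_{\Om\cap B(x_0,r)}u\,dx.
\end{equation}
\end{enumerate}
\end{thm}

Thus, although the equation is nonlinear, all solutions are asymptotically
affine functions of $w$. The next result is an immediate consequence. With
$t=0$ it answers the open question from~\cite{BBK2}.

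\begin{cor}\label{cor-univ}
Let $x_0$ be strongly irregular. For each $t\in[0,1]$ there is a sequence
$\Om\ni y_j\to x_0$ such that
\[
\lim_{j\to\infty}u(y_j)=(1-t)g(x_0)+t\ell(u)
\]
simultaneously for all $u$ and $g$ as in
Theorem~\ref{thm-main}\/\textup{(b)}. The cluster set of every such $u$ at
$x_0$ is exactly the closed interval with endpoints $g(x_0)$ and $\ell(u)$.
\end{cor}

No connectedness of $\Om$ is needed for this. In \cite[Remark~5.8]{BBK2} it
is observed that results for Perron solutions can fail for unbounded data,
since $\uP g$ may be identically infinite. By Theorem~\ref{thm-main}, this
is the only obstruction for data in the tail space.

We deduce \eqref{eq-main} from an estimate whose constants do not depend on
$\Om$. Write $B_r=B(x_0,r)$, $\alpha=(sp-n/q)/(p-1)>0$,
\[
\|u\|_r=\biggl(r^{sp}\int_{\Rn}
\frac{|u(y)|^{p-1}}{(r+|y-x_0|)^{n+sp}}\,dy\biggr)^{1/(p-1)}
\quad\text{and}\quad
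F_r=r^\alpha\|f\|_{L^q}^{1/(p-1)}.
\]

\begin{thm}\label{thm-unif}
There are $C,\beta>0$, depending only on $n$, $s$, $p$, $q$ and $\Lambda$,
with the following property. If $x_0\in\bdy\Om$, $0<512\rho\le R\le1$, and
$u$ is a solution with data $g$, where $|g|\le\omega$ in $B_R$, then
\[
\inf_{\la\in\R}\,\sup_{\Om\cap B_\rho}|u-\la w|
\le\omega+C(\omega+\|u\|_R+F_R)\Bigl(\log\frac R\rho\Bigr)^{-\beta}.
\]
\end{thm}

We do not know whether the logarithmic rate can be replaced by a power
rate. At irregular points, the continuity of $g$ can also be dispensed with.

\begin{thm}\label{thm-disc}
Let $x_0\in\bdy\Om$ be irregular and let $u$ be a solution with data $g$.
Assume that $a=\lim_{r\to0}\inf_{B_r}g$ and $b=\lim_{r\to0}\sup_{B_r}g$ are
finite. Then the limit $\ell$ in \eqref{eq-ell} exists and
\[
(1-\theta)a+\theta\ell-o(1)\le u\le(1-\theta)b+\theta\ell+o(1),
\quad\text{as }\Om\ni x\to x_0 .
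\]
In particular, $u(y_j)\to\ell$ whenever $\Om\ni y_j\to x_0$ and
$\theta(y_j)\to1$.
\end{thm}

The main ingredient is Proposition~\ref{prop-key}. It shows that a
subsolution which lies below a supersolution outside $\Om$, and nearly does
so in the mean, nearly does so everywhere, however rough $\bdy\Om$ is. The
resulting proof of the trichotomy uses neither the Kellogg property nor the
Wiener criterion. The proposition is modelled on Ko\l odziej's stability
estimates for complex Monge--Amp\`ere equations, see
\cite[Theorem~1.1]{GKZ}. Its use of the sign of long-range interactions is
familiar from nonlocal De Giorgi theory, see
Caffarelli--Chan--Vasseur~\cite{CCV} and Cozzi~\cite{Coz}.

For classical harmonic functions with continuous data, \eqref{eq-main} goes
back to Frostman~\cite{Fro}. For abstract linear theories see
Luke\v s--Mal\'y~\cite{LM} and Bliedtner--Hansen~\cite{BH}; the latter
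includes $(-\Delta)^s$. For that operator,
Bogdan--Kulczycki--Kwa\'snicki~\cite{BKK} proved the stronger fact that
ratios of positive solutions vanishing outside $\Om$ near $x_0$ have limits,
uniformly in $\Om$. For the $p$-Laplacian, the trichotomy and the
connectedness of cluster sets are due to Bj\"orn~\cite{AB1,AB2}. For the
present operators, regular points were characterized by
Kim--Lee--Lee~\cite{KLL} and in~\cite{BBK1}, and
Kim--Lee--Weidner~\cite{KLW} recently estimated the modulus of continuity at
such points. Fine continuity of $\LL$-superharmonic functions was shown
in~\cite{BBK3}. We are not aware of an earlier formula like \eqref{eq-main}
for $p\neq2$, even for local equations.

Section~\ref{sect-prelim} contains preliminaries, and
Section~\ref{sect-comp} the comparison estimates. In Section~\ref{sect-DP}
we show that they apply to Sobolev and Perron solutions.
Theorems~\ref{thm-unif}, \ref{thm-main} and~\ref{thm-disc} are proved in
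Sections~\ref{sect-unif}, \ref{sect-trich} and~\ref{sect-disc}. Finally, in
Section~\ref{sect-local} we obtain \eqref{eq-main} for the $p$-Laplacian.

\section{Nonlocal equations and Sobolev spaces}\label{sect-prelim}

\emph{Throughout, $\Om$ is a nonempty bounded open set and $f\in L^q(\Rn)$.
The constants in $\simle$ and $\simeq$ depend only on $n$, $s$, $p$, $q$ and
$\Lambda$. In Sections~\ref{sect-prelim} and~\ref{sect-comp}, $x_0\in\Rn$ is
arbitrary and inequalities between functions hold a.e.}

\medskip

Let $J(t)=|t|^{p-2}t$, $\de u=u(x)-u(y)$, $d\nu=k(x,y)\,dx\,dy$,
\[
[u]^p=\iint|\de u|^p\,d\nu
\quad\text{and}\quad
\E(u,\phi)=\iint J(\de u)\,\de\phi\,d\nu .
\]
The tail space $\Lt(\Rn)$ consists of the measurable $u$ with
$\|u\|_1<\infty$, and $\Lt(\Om^c)$ of their restrictions to $\Om^c$. For
bounded open $G$, the space $\Vsp(G)$ consists of the measurable $u$ on $\Rn$
with $u\in L^p(G)$ and $\iint_{G\times\Rn}|\de u|^p\,d\nu<\infty$, while
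$\Vo(G)$ is the closure of $C_c^\infty(G)$ in $\Wsp(\Rn)$. Since $q>n/sp$, we
can fix $\xi>q'=q/(q-1)$ for which the Sobolev inequality
\begin{equation}\label{eq-Sob}
\|\phi\|_{L^{\xi p}}\simle[\phi],\quad\phi\in\Vo(B_4),
\end{equation}
holds. The space $\Vo(G)$ is a lattice and is preserved under multiplication
by bounded Lipschitz functions, see \cite[Section~2]{BBK3}. Moreover,
\begin{equation}\label{eq-dom}
\phi\in\Wsp(\Rn)\text{ and }0\le\phi\le\Psi\in\Vo(G)
\quad\Longrightarrow\quad\phi\in\Vo(G).
\end{equation}
Indeed, if $C_c^\infty(G)\ni\Psi_j\to\Psi$, then the functions
$\min\{\phi,(\Psi_j)_+\}$ have compact support in $G$ and tend weakly to
$\phi$ in $\Wsp(\Rn)$. For a ball $B$, we write $z\in Z(B)$ if $z\ge0$ and
$\eta z\in\Vo(\Om)$ for all $\eta\in\Lip_c(B)$. This expresses that $z$
vanishes on $B\setm\Om$ in the Sobolev sense.

We write $\LL u\le f$ in $G$ if $u\in\Wloc(G)\cap\Lt(\Rn)$ and
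$\E(u,\phi)\le\int f\phi\,dx$ for all $0\le\phi\in C_c^\infty(G)$, and
similarly for $\ge$ and $=$. By approximation one can then test with any
$0\le\phi\in\Wsp(\Rn)$ compactly supported in $G$. If $G=\Om\cap B$ and
$u\in\Wloc(B)$, one can also test with any $0\le\phi\in\Vo(\Om)$ compactly
supported in $B$.

The function $u(x_0+r\,\cdot\,)/K$ satisfies an inequality of the same type,
with a kernel obeying \eqref{eq-k} and a right-hand side of $L^q$-norm
$(F_r/K)^{p-1}$. Also, $\|u\|_r\simeq\|u\|_{2r}$ and
\begin{equation}\label{eq-small}
\|u\|_r\simle\esssup_{B_R}|u|+\|u\|_R\quad\text{if }r\le R.
\end{equation}
If $u=\tilde u$ in $B_{2r}$, $|u|\le K$ in $B_r$ and
$\|u\|_r,\|\tilde u\|_r\le K$, then \eqref{eq-k} gives
\begin{equation}\label{eq-cut}
|\E(u,\phi)-\E(\tilde u,\phi)|\simle K^{p-1}r^{-sp}\int|\phi|\,dx
\end{equation}
for test functions supported in $B_r$. So tails can be traded for bounded
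right-hand sides. Finally, let $z,\eta\ge0$ and write
$\bar z=\max\{z(x),z(y)\}$ and $\bar\eta=\max\{\eta(x),\eta(y)\}$. The mean
value theorem and Young's inequality give
\begin{equation}\label{eq-Cacc}
\begin{split}
J(\de z)\,\de(z\eta^p)
&\ge|\de z|^p\bar\eta^p-p|\de z|^{p-1}\bar\eta^{p-1}\bar z|\de\eta|\\
&\ge\tfrac12|\de z|^p\bar\eta^p-C\bar z^p|\de\eta|^p.
\end{split}
\end{equation}

The next two lemmas are of a standard type, cf.\ \cite{DCKP,KKP}.

\begin{lem}\label{lem-Kato}
If $\LL u\le f$ in $G$, then $\LL u_+\le|f|$ in $G$. If moreover
$G=\Om\cap B$ and $u_+\in Z(B)$, then $\LL u_+\le|f|$ in $B$.
\end{lem}

\begin{proof}
Let $0\le\phi\in C_c^\infty(G)$ and $h=\min\{u_+/\eps,1\}$. If $u(x)>u(y)$,
then
\[
J(\de u)\,\de(\phi h)\ge J(\de u_+)\,\de(\phi h)
\ge J(\de u_+)h(x)\,\de\phi .
\]
Here the first step is an equality if $u(y)\ge0$, and otherwise it holds
because $\de(\phi h)=\phi(x)h(x)\ge0$. Testing with $\phi h$, using symmetry
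and letting $\eps\to0$ gives $\E(u_+,\phi)\le\int|f|\phi\,dx$. For the second
part, repeat the argument with $u_+$ in place of $u$ and
$\phi\in C_c^\infty(B)$. Then $\phi h\in\Vo(\Om)$, by \eqref{eq-dom}.
\end{proof}

\begin{lem}\label{lem-sup}
If $z\ge0$ in $\Rn$ and $\LL z\le f$ in $B_{2r}$, then
$\esssup_{B_r}z\simle\|z\|_r+F_r$.
\end{lem}

\begin{proof}
We may assume that $r=1$ and $\|z\|_1+F_1=1$. Let
$1\le\rho<\rho+d\le\frac32$, $t\ge0$, $z_t=(z-t)_+$ and
$A=B_{\rho+d}\cap\{z>t\}$. Let $\eta$ be a cutoff function between $B_\rho$
and $B_{\rho+d/2}$. Test $\LL z_t\le|f|$ with $z_t\eta^p$, using
\eqref{eq-Cacc} on $B_{\rho+d}\times B_{\rho+d}$ and $\|z\|_1\le1$
elsewhere. Together with \eqref{eq-Sob} this gives
\[
\|\eta z_t\|_{L^{\xi p}}^p\simle d^{-n-p}
\biggl(\int_{B_{\rho+d}}z_t^p\,dx+\int(1+|f|)\eta z_t\,dx\biggr).
\]
The last integral is $\simle\|\eta z_t\|_{L^{\xi p}}|A|^{1/q'-1/\xi p}$. By
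Young's and H\"older's inequalities,
\[
\int_{B_\rho}z_t^p\,dx\simle d^{-c}\biggl(|A|^{1-1/\xi}
\int_{B_{\rho+d}}z_t^p\,dx+|A|^{1+p'(1/q'-1/\xi)}\biggr),
\]
where $c$ denotes varying structural exponents. As $\xi>q'$, De Giorgi's
iteration yields
$\esssup_{B_\rho}z\simle d^{-c}(1+\|z\|_{L^p(B_{\rho+d})})<\infty$. Since
$\int_{B_2}z^{p-1}\,dx\simle1$, it follows that
$\esssup_{B_\rho}z\le\frac12\esssup_{B_{\rho+d}}z+Cd^{-c}$. Iterating this
over radii in $[1,\frac54]$ concludes the proof.
\end{proof}

If $x_0\in\bdy\Om$, then $w=w-g_0$ in $B_1$. Hence, by Lemma~\ref{lem-Kato},
\begin{equation}\label{eq-w}
w\in Z(B_1)\quad\text{and}\quad\LL w\le0\text{ in }B_1 .
\end{equation}

\section{Comparison estimates up to the boundary}\label{sect-comp}

The difference of two solutions need not satisfy a uniformly elliptic
equation. We localize it by subtracting a cutoff function, and control the
resulting error by the energy of just one of the two functions. The other
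one need not have finite energy up to $\bdy\Om$.

\begin{lem}\label{lem-energy}
Assume that $\LL u\le f$ and $\LL v\ge-f$ in $\Om\cap B_4$, and that
$u,\zeta\in\Vsp(B_3)$. Assume also that $\phi=(u-v-\zeta)_+$ is bounded,
vanishes outside $B_2$ and has a majorant $\Psi\in\Vo(\Om)$. Let
$A=\{\phi>0\}$ and $0<\sigma\le1$. Then
\begin{align}
D&:=\iint\bigl((J(\de u)-J(\de v))\,\de\phi\bigr)_+\,d\nu\nonumber\\
&\simle\iint_{A\times\Rn}(|\de u|+|\de\zeta|)^{p-1}|\de\zeta|\,d\nu
+\int|f|\phi\,dx,\label{eq-D}\\
[\phi]^p&\simle\frac D\sigma
+\iint_{A\times\Rn}(\sigma^p|\de u|^p+|\de\zeta|^p)\,d\nu.\label{eq-phi}
\end{align}
\end{lem}

\begin{proof}
Let $a,b,c\in\R$, $d=\tau(a-b-c)$ with $0\le\tau\le1$, and
$X=(J(a)-J(b))d$. We claim that
\begin{equation}\label{eq-pt}
X_-\simle(|a|+|c|)^{p-1}|c|
\quad\text{and}\quad
|d|^p\simle\frac{X_+}{\sigma}+\sigma^p|a|^p+|c|^p.
\end{equation}
If $|a-b|>|c|$, then $X\ge0$. Otherwise $|d|\le2|c|$ and $|b|\le|a|+|c|$.
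This proves the first inequality. The second one is clear if
$|a-b|\le\max\{|c|,\sigma|a|\}$. In the remaining case $X\ge0$,
$|d|\le2|a-b|$ and
\[
|J(a)-J(b)|\simeq(|a|+|a-b|)^{p-2}|a-b|\gtrsim\sigma|a-b|^{p-1},
\]
so that $\sigma|d|^p\simle X$. This proves \eqref{eq-pt}.

We can take $(a,b,c,d)=(\de u,\de v,\de\zeta,\de\phi)$ in \eqref{eq-pt}.
Since $\de\phi=0$ unless $x\in A$ or $y\in A$, this gives \eqref{eq-phi}.

To prove \eqref{eq-D}, let $C_c^\infty(\Om)\ni\Psi_j\to\Psi$ in $\Wsp(\Rn)$
and a.e. Put $\zeta_j=\zeta+|\Psi-\Psi_j|$ and
$\phi_j=(u-v-\zeta_j)_+\le\phi$. Then $\phi_j\in\Wloc(\Om\cap B_3)$ vanishes
outside the compact set $\overline{B}_2\cap\supp\Psi_j$, so it is an
admissible test function. Hence
$\E(u,\phi_j)-\E(v,\phi_j)\le2\int|f|\phi\,dx$. By the first inequality in
\eqref{eq-pt},
\[
\iint\bigl((J(\de u)-J(\de v))\,\de\phi_j\bigr)_+\,d\nu
\simle\iint_{A\times\Rn}(|\de u|+|\de\zeta_j|)^{p-1}|\de\zeta_j|\,d\nu
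+\int|f|\phi\,dx.
\]
Since $[\zeta_j-\zeta]\to0$, Fatou's lemma gives \eqref{eq-D}.
\end{proof}

We will use Stampacchia's lemma \cite[Lemma~II.B.1]{KS}: if $Y\ge0$ is
nonincreasing, $\kappa>0$ and $Y(h)\le C(h-t)^{-p}Y(t)^{1+\kappa}$ for
$h>t\ge t_0$, then $Y(t_0+C'Y(t_0)^{\kappa/p})=0$, where
$C'=C'(C,p,\kappa)$. We also fix
\[
\zeta_0(x)=\min\{1,(|x-x_0|-1)_+\},
\]
and note that $\int|\de\zeta_0|^pk(x,y)\,dy\simle1$ for all $x$.

\begin{prop}\label{prop-key}
There is $\ga=\ga(n,s,p,q)\in(0,1)$ with the following property. Let
$0\le u\le1$ and $v\ge0$ in $\Rn$, and $\|f\|_{L^q}\le1$. Assume that
\[
\LL u\le f\text{ in }B_4,\qquad
\LL v\ge-f\text{ in }\Om\cap B_4,\qquad
u-v\le\Psi\text{ in }B_2,
\]
for some $\Psi\in\Vo(\Om)$. Then $(u-v)_+\in\Wsp(B_1)$ and
\begin{equation}\label{eq-key}
\esssup_{B_1}(u-v)\simle
\min\biggl\{\int_{B_2}(u-v)_+\,dx,\ \|v\|_1^{1-p}\biggr\}^{\ga}.
\end{equation}
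\end{prop}

\begin{proof}
Let $\mu(A)=\iint_{A\times\Rn}|\de u|^p\,d\nu$. If $0\le\phi\in\Vo(B_3)$ is
bounded, then testing $\LL u\le f$ with $u\phi^p$ and using \eqref{eq-Cacc}
and \eqref{eq-Sob} shows that
\begin{equation}\label{eq-trace}
\int\phi^p\,d\mu\simle[\phi]^p+\int|f|\phi^p\,dx\simle[\phi]^p .
\end{equation}
In particular, $\mu(B_2)\simle1$. For $t\ge0$, let
\[
\phi_t=(u-v-\zeta_0-t)_+,\quad A_t=\{\phi_t>0\}\subset B_2
\quad\text{and}\quad Y(t)=\mu(A_t)+|A_t|^{1/\xi}\simle1.
\]
Lemma~\ref{lem-energy} applies with $\zeta=\zeta_0+t$. Let $D_t$ be the
corresponding quantity $D$, and let
$2\kappa=\min\{(1-1/\xi)/p,\,1/q'-1/\xi\}>0$. By \eqref{eq-D} and H\"older's
inequality,
\begin{equation}\label{eq-Dt}
D_t\simle\mu(A_t)^{1-1/p}|A_t|^{1/p}+|A_t|+|A_t|^{1/q'}
\simle Y(t)|A_t|^{2\kappa}.
\end{equation}
If $|A_t|>0$, we choose $\sigma=(|A_t|/|B_2|)^\kappa$ in \eqref{eq-phi}. In
any case we get $[\phi_t]^p\simle Y(t)|A_t|^\kappa$. Thus
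$\phi_t\in\Vo(B_3)$, and $(u-v)_+\in\Wsp(B_1)$. Since $\phi_t>h-t$ on $A_h$,
it follows from \eqref{eq-trace} and \eqref{eq-Sob} that
\begin{equation}\label{eq-iter}
(h-t)^pY(h)\simle Y(t)|A_t|^\kappa\simle Y(t)^{1+\kappa},
\quad h>t\ge0.
\end{equation}
Let $I=\int\phi_0\,dx$, which we may assume to be positive. As
$|A_t|\le I/t$, the first inequality in \eqref{eq-iter} gives
$Y(2t)\simle t^{-p-\kappa}I^\kappa$. By Stampacchia's lemma,
\[
\esssup\phi_0\simle t+(t^{-p-\kappa}I^\kappa)^{\kappa/p}
\quad\text{for all }t>0.
\]
Taking $t=I^\ga$ with $\ga=\kappa^2/(p+p\kappa+\kappa^2)$ shows that
$\esssup\phi_0\simle I^\ga$.

Clearly $I\le\int_{B_2}(u-v)_+\,dx$, so it remains to show that
$I\simle\|v\|_1^{1-p}$. If $x\in A_0$ and $v(y)>4$, then $v(x)\le1$,
$\de\phi_0=\phi_0(x)$ and
\[
J(\de u)-J(\de v)\ge(v(y)-1)^{p-1}-1\gtrsim v(y)^{p-1}.
\]
Therefore, by \eqref{eq-Dt},
\[
I\int_{\{v>4\}}\frac{v(y)^{p-1}}{(1+|y-x_0|)^{n+sp}}\,dy\simle D_0\simle1.
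\]
The same bound is trivial for the integral over $\{v\le4\}$, since
$I\le|B_2|$.
\end{proof}

We need three consequences of this estimate.

\begin{cor}\label{cor-stab}
Let $|u|,|v|\le K$ in $B_{8r}$ and $\|u\|_r,\|v\|_r,F_r\le K$. Assume that
one of the following conditions holds\/\textup:
\begin{enumerate}
\item[\rm(a)] $\LL u\le f$ in $B_{8r}$, $\LL v\ge-f$ in $\Om\cap B_{8r}$, and
$u-v\le\Psi$ in $B_{2r}$ for some $\Psi\in\Vo(\Om)$\textup;
\item[\rm(b)] $x_0\in\bdy\Om$, $8r\le1$, $\LL u\le f$ in $\Om\cap B_{8r}$,
$u_+\in Z(B_{8r})$, and $v=\la w$ for some $\la\in\R$.
\end{enumerate}
Then $(u-v)_+\in\Wsp(B_r)$ and
\[
\esssup_{B_r}(u-v)\simle K^{1-\ga}
\biggl(\fint_{B_{2r}}(u-v)_+\,dx\biggr)^\ga .
\]
\end{cor}

\begin{proof}
(a) Rescale so that $r=1$. By \eqref{eq-cut}, Proposition~\ref{prop-key}
applies to $(u\chi_{B_8}+K)/CK$ and $(v\chi_{B_8}+K)/CK$ for a large
structural constant $C$.

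(b) If $\la\ge0$, apply (a) to the pair $(u_+,\la w)$, using
Lemma~\ref{lem-Kato}. If $\la<0$, apply it to $(|\la|w,-u)$, using
\eqref{eq-w}. In both cases the right-hand side is $|f|$, and the positive
part of the difference is $(u-\la w)_+\le u_++|\la|w\in Z(B_{8r})$.
\end{proof}

\begin{cor}\label{cor-domin}
Let $z\in Z(B_{16r})$, $\LL z\le f$ in $B_{16r}$ and $\|z\|_r+F_r\le K$. Then
\[
z\simle K\biggl(\frac{w}{\|w\|_r}\biggr)^{\ga_1}\quad\text{in }B_r,
\qquad\text{where }\ga_1=\frac{\ga(p-1)}{1+\ga(p-1)} .
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem-sup} and \eqref{eq-cut}, Proposition~\ref{prop-key}
applies, after rescaling, to $z\chi_{B_{8r}}/CK$ and $\la w/\|w\|_r$ for
every $\la>0$. Hence $z/K\simle\la w/\|w\|_r+\la^{-\ga(p-1)}$ in $B_r$. Take
the infimum over rational $\la$.
\end{proof}

The third consequence is a form of the well-known weak Harnack inequality.

\begin{cor}\label{cor-flat}
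Let $\LL z\le f$ and $|z|\le K$ in $B_R$, and $\|z\|_R+F_R\le K$. Put
$M(r)=\esssup_{B_r}z$. Then, for $0<r\le R/8$,
\[
\biggl(\fint_{B_{2r}}(M(R)-z)^{p-1}\,dx\biggr)^{1/(p-1)}
\simle M(R)-M(r)+K\Bigl(\frac rR\Bigr)^\alpha .
\]
In particular, $\fint_{B_r}|z-M(0+)|\,dx\to0$ as $r\to0$.
\end{cor}

\begin{proof}
Let $v=(M(R)-z)\chi_{B_R}\ge0$. By \eqref{eq-cut},
$\LL v\ge-|f|-CK^{p-1}R^{-sp}\chi_{B_R}$ in $B_{R/2}$. Let
$T=2(M(R)-M(r))+C'K(r/R)^\alpha$ with $C'$ large. After rescaling,
Proposition~\ref{prop-key} applies to the pair $(1,v/T)$, with $B_{4r}$ in
place of $\Om$. It gives
\[
\tfrac12\le\esssup_{B_r}(1-v/T)\simle(\|v\|_r/T)^{-\ga(p-1)}.
\]
So $\|v\|_r\simle T$, which implies the estimate. For the last part, let
first $r\to0$ and then $R\to0$.
\end{proof}

\section{The Dirichlet problem}\label{sect-DP}

\emph{From now on, $x_0\in\bdy\Om$.}

\medskip

For $g\in\Vsp(\Om)$, the Sobolev solution $Hg$ is the unique function as in
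(S) with $f=0$. It equals $g$ outside $\Om$. For Perron solutions we follow
\cite{BBK1,KKP}. A measurable function $U$ is \emph{$\LL$-superharmonic} in
$\Om$ if $U<\infty$ a.e., $U_-\in\Lt(\Rn)$, $U$ is lower semicontinuous and
$>-\infty$ in $\Om$, and the following holds: whenever $G\Subset\Om$ is open
and $h\in C(\overline G)$ solves $\LL h=0$ in $G$, with
$h_+\in L^\infty(\Rn)$ and $h\le U$ in $G^c$, then $h\le U$ in $G$. The class
$\UU_g$ consists of those $\LL$-superharmonic $U:\Rn\to(-\infty,\infty]$
which are bounded from below in $\Om$ and satisfy $U\ge g$ in $\Om^c$ and
$\liminf_{\Om\ni y\to x}U(y)\ge g(x)$ for all $x\in\bdy\Om$. Then
$\uP g=\inf_{U\in\UU_g}U$ and $\lP g=-\uP(-g)$.

By \cite[Theorem~1.2]{BBK1} and the discussion following it, $\uP g$ is
continuous or identically $\pm\infty$ in $\Om$, and a function $u$ as in (P)
satisfies $\LL u=0$ in $\Om$ and $u=g$ in $\Om^c$. We also need the following
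results of Korvenp\"a\"a--Kuusi--Palatucci
\cite[Theorems~1, 9, 10 and~12]{KKP}.
\begin{enumerate}
\item[(K1)] If $U$ is $\LL$-superharmonic in $\Om$, then $U\in\Lt(\Rn)$,
$U(x)=\essliminf_{y\to x}U(y)$ for $x\in\Om$, and $\LL\min\{U,l\}\ge0$ in
$\Om$ for all $l\in\R$.
\item[(K2)] If $\LL v\ge0$ in $\Om$, then replacing $v(x)$ by
$\essliminf_{y\to x}v(y)$ in $\Om$ changes $v$ only on a null set and makes
it $\LL$-superharmonic.
\item[(K3)] If $\LL v_j\ge0$ in $G$, $v_j\to v$ a.e.\ and $h\le v_j\le l$ for
some $h\in\Lt(\Rn)$ and $l\in\R$, then $\LL v\ge0$ in $G$.
\end{enumerate}

The next result makes Section~\ref{sect-comp} applicable to all solutions,
however large the data are away from $x_0$.

\begin{prop}\label{prop-Z}
Let $u$ be a solution with data $g$, where $a\le g\le b$ in $B_R$,
$a,b\in\R$ and $R\le1$. Then $(u-b-\eps)_+$ and $(a-\eps-u)_+$ belong to
$Z(B_{R/256})$ for every $\eps>0$.
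\end{prop}

\begin{proof}
Let $z$ be one of the two functions. In case (S), $z\in\Vsp(\Om)$ vanishes on
$B_R\setm\Om$, so $z\in\Wsp(B_R)$. As $z\le|u-g|$ in $B_R$, the conclusion
follows from \eqref{eq-dom}.

In case (P), we may assume that $u=\uP g$. It suffices to find $K$ such that
\begin{equation}\label{eq-P}
a-Kw^{\ga_1}\le u\le b+Kw^{\ga_1}\quad\text{a.e.\ in }\Om\cap B_{R/32}.
\end{equation}
Indeed, then $z\le\la w$ in $B_{R/32}$ for some $\la$, and $\LL z\le0$ in
$\Om$. Corollary~\ref{cor-stab}(a), applied to the pair $(0,-z)$, shows that
$z\in\Wsp(B_{R/256})$, and we conclude by \eqref{eq-dom} and \eqref{eq-w}.

\emph{The lower bound.} Let $U\in\UU_g$, $a'<a$ and
$z_U=(a'-U)_+\le(a-u)_+$. Then $z_U$ vanishes near every point of
$B_R\setm\Om$. By (K1) and Lemma~\ref{lem-Kato}, $z_U\in Z(B_R)$ and
$\LL z_U\le0$ in $B_R$. Corollary~\ref{cor-domin} gives
$U\ge a'-Kw^{\ga_1}$ a.e.\ in $\Om\cap B_{R/16}$, with $K$ independent of $U$
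and $a'$. By (K1) this holds everywhere in $\Om\cap B_{R/16}$. Now take the
infimum over $U$ and let $a'\to a$.

\emph{The upper bound.} We may assume that $b=0$. Fix $U\in\UU_g$. After
adding a constant, $U\ge0$ in $\Om\cup B_R$. We shall lower $U$ near $x_0$
without leaving $\UU_g$.

Let $O=(\Om\cap B_R)\setm\overline B_{R/2}$. Choose $\psi_j\in\Lip_c(O)$ with
$0\le\psi_j\le j$ which increase to $U$ in $O$, and redefine them as
$\min\{U,j\}$ outside $B_R$. Let $G_j=\Om_j\cap B_{3R/4}$, where the open sets
$\Om_j\Subset\Om$ increase to $\Om$. The operator
$\phi\mapsto\E(\psi_j+\phi,\cdot\,)$ from $\Vo(G_j)$ to its dual is monotone
and continuous. It is coercive since
$J(t+d)d\ge c|d|^p-C|t|^{p-1}|d|$. Hence, see \cite[Section~III.1]{KS}, there
is $v_j\in\mathcal K_j:=\{\psi_j+\phi:0\le\phi\in\Vo(G_j)\}$ such that
\begin{equation}\label{eq-VI}
\E(v_j,\tilde v-v_j)\ge0\quad\text{for all }\tilde v\in\mathcal K_j.
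\end{equation}
In particular, $\LL v_j\ge0$ in $G_j$.

Let $V$ be $v_{j+1}$ or $\min\{U,j\}$. Then $V\ge\psi_j$, so
$\phi=(v_j-V)_+\in\Vo(G_j)$ by \eqref{eq-dom}, and $v_j-\phi\in\mathcal K_j$.
Thus $\E(v_j,\phi)\le0\le\E(V,\phi)$, and $\phi=0$ since $J$ is strictly
increasing. So $v_j$ increases a.e.\ to a function $v\le U$. We can choose
$v$ so that $v\ge0$ in $B_R$, $v=0$ in $B_R\setm\Om$, and $v=U$ in
$O\cup B_R^c$.

Let $l>0$. By Lemma~\ref{lem-Kato} and (K3), $\LL\min\{v,l\}\ge0$ in
$\Om\cap B_{3R/4}$. The same holds in $\Om\setm\overline B_{R/2}$, because
$\min\{v,l\}\le\min\{U,l\}$ in $\Rn$ with equality in that set. By a
partition of unity it holds in $\Om$. Regularize $v$ in $\Om$ as in (K2).
Then $\min\{v,l\}$ is $\LL$-superharmonic for every $l$, and hence so is $v$,
directly from the definition. Moreover, $v\ge0$ in $\Om$, and $v=U$
everywhere in $\Om\setm\overline B_{R/2}$ by (K1). As $g\le0$ in
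$B_R\setm\Om$, it follows that $v\in\UU_g$, and so $u\le v$.

Finally, $\psi_j=0$ in $B_{R/2}$, so $(v_j)_+\in Z(B_{R/2})$. If
$\phi\in C_c^\infty(B_{R/2})$ and $0\le\phi\le1$, then
$v_j-\phi\min\{(v_j)_+,t\}\in\mathcal K_j$ for all $t>0$. By \eqref{eq-VI},
$\E(v_j,\phi\min\{(v_j)_+/t,1\})\le0$. These are the only test functions used
in the proof of Lemma~\ref{lem-Kato}, and hence $\LL(v_j)_+\le0$ in
$B_{R/2}$. Since $(v_j)_+\le U_+\in\Lt(\Rn)$, Corollary~\ref{cor-domin} gives
$v_j\le Kw^{\ga_1}$ a.e.\ in $B_{R/32}$, with $K$ independent of $j$. Letting
$j\to\infty$ completes the proof of \eqref{eq-P}.
\end{proof}

\begin{remark}
Theorems~\ref{thm-main} and~\ref{thm-disc} also cover the bounded
nonmeasurable data allowed in~\cite{BBK2}. To see this, choose
$U_j\in\UU_g$ with $\inf_jU_j=\uP g$ on a countable dense subset of $\Om$.
Let $\tilde g$ be the infimum of the upper semicontinuous envelope $g^*$, the
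functions $U_j|_{\Om^c}$ and, on $\bdy\Om$, the functions
$x\mapsto\liminf_{\Om\ni y\to x}U_j(y)$. Then $\tilde g$ is measurable,
$g\le\tilde g\le g^*$ and $U_j\in\UU_{\tilde g}$. By continuity,
$\uP\tilde g=\uP g$ in $\Om$.
\end{remark}

\section{The uniform estimate}\label{sect-unif}

The idea is to find one scale at which both $u$ and $w$ are almost constant
in the mean, and to apply Corollary~\ref{cor-stab} at that scale.

\begin{proof}[Proof of Theorem~\ref{thm-unif}]
Increase $\omega$ by an arbitrarily small amount and replace $R$ by $R/256$,
so that now $\rho\le R/2$. By Proposition~\ref{prop-Z} and \eqref{eq-w}, the
functions
\[
z_1=(u-\omega)_+,\quad z_2=(-u-\omega)_+\quad\text{and}\quad z_3=w/\|w\|_R
\]
belong to $Z(B_R)$. By homogeneity we may assume that
$\omega+\|u\|_R+F_R=1$. Lemmas~\ref{lem-Kato} and~\ref{lem-sup} show that
$\LL z_i\le|f|$ in $B_R$ and $z_i\simle1$ in $B_{R/2}$. Hence $|u|\simle1$ in
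$B_{R/2}$, and we may assume that
$N:=\lfloor(\log(R/\rho))^{1/2}\rfloor\ge3$.

Let $r_j=e^{-jN}R\ge\rho$ for $j=1,\dots,N$, and
$M_i(r)=\esssup_{B_r}z_i$. These functions are monotone and bounded, so there
is $j<N$ such that
\[
\sum_{i=1}^3(M_i(r_j)-M_i(r_{j+1}))\simle\frac1N .
\]
Put $r=r_{j+1}$ and $M_i=M_i(r_j)$. Corollary~\ref{cor-flat}, combined with
H\"older's inequality if $p\ge2$ and with the boundedness of $z_i$ if $p<2$,
gives
\begin{equation}\label{eq-good}
\fint_{B_{2r}}|z_i-M_i|\,dx\simle\eps:=N^{-\min\{1,p-1\}},\quad i=1,2,3.
\end{equation}

\emph{Case} 1. $M_3\le\eps^{\ga/2}$. Corollary~\ref{cor-domin}, used with the
radius $R/16$, shows that
$|u|\le\omega+z_1+z_2\le\omega+C\eps^{\ga\ga_1/2}$ a.e.\ in $B_r$.

\emph{Case} 2. $M_3>\eps^{\ga/2}$. Let $\la=(M_1-M_2)/M_3$, so that
$|\la|\simle\eps^{-\ga/2}$. Since $|u-(z_1-z_2)|\le\omega$, we get from
\eqref{eq-good} that
\[
\fint_{B_{2r}}(\pm u-\omega\mp\la z_3)_+\,dx
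\le\fint_{B_{2r}}|z_1-z_2-\la z_3|\,dx\simle\eps^{1-\ga/2}.
\]
By \eqref{eq-small}, Corollary~\ref{cor-stab}(b) applies to the pairs
$(\pm u-\omega,\pm\la z_3)$ with $K\simeq\eps^{-\ga/2}$. It shows that
$|u-\la z_3|\le\omega+C\eps^{\ga/2}$ a.e.\ in $B_r$.

As $u$ and $w$ are continuous in $\Om$ and $\rho\le r$, the theorem follows
with $\beta=\frac14\ga\ga_1\min\{1,p-1\}$.
\end{proof}

\section{The trichotomy}\label{sect-trich}

By \eqref{eq-w} and Corollary~\ref{cor-flat},
\begin{equation}\label{eq-wmean}
\lim_{r\to0}\fint_{B_r}|w-m|\,dx=0.
\end{equation}
Since $w=0$ in $B_1\setm\Om$, the set $\Om$ has density $1$ at $x_0$ if
$m>0$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(b) We may assume that $g(x_0)=0$. By Theorem~\ref{thm-unif}, for each
$\eps>0$ there is $\la_\eps\in\R$ such that
\[
\limsup_{\Om\ni x\to x_0}|u(x)-\la_\eps w(x)|\le\eps .
\]
If $m=0$, this shows that $u(x)\to0$, which is \eqref{eq-main}. In
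particular, $x_0$ is then regular. If $m>0$, then
$m|\la_\eps-\la_{\eps'}|\le\eps+\eps'$, so $\la_\eps$ has a limit $\la$ as
$\eps\to0$. Hence $u=\la w+o(1)=\ell\theta+o(1)$, where $\ell=\la m$. Formula
\eqref{eq-ell} now follows from \eqref{eq-wmean}.

(a) Let $T$ be the cluster set of $\theta$. If $m=0$, then $T=\{0\}$ and
$x_0$ is regular. Assume that $m>0$. Then $1\in T$, and $x_0$ is irregular
since $w=Hg_0$ and $g_0(x_0)=0$. By (b), condition (I) holds if $T=\{1\}$ and
(II) holds if $T=[0,1]$. It remains to show that $T\neq[0,1]$ implies
$T=\{1\}$.

Assume that $T\ne[0,1]$. As $T$ is closed, there are $0<t_1<t_2<m$ and a
ball $B=B_r$, $r\le1$, in which $w$ takes no value in $(t_1,t_2)$. The set
$A=\{x\in B:w(x)\ge t_2\}$ has positive measure. By \eqref{eq-w} and
Corollary~\ref{cor-flat}, $w$ converges in the mean to a constant at
\emph{every} point of $B$. So $A$ has density $0$ or $1$ at every point
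of~$B$.

This forces $|B\setm A|=0$, by the following classical argument. Otherwise,
sliding a small closed cube from a density point of $A$ to one of $B\setm A$
gives a cube $Q_1\subset B$ with $|A\cap Q_1|=\frac12|Q_1|$. Among its dyadic
children, $A$ occupies at least half of one and at most half of one. Sliding
again gives a cube $Q_2\subset Q_1$, of half the side length, with
$|A\cap Q_2|=\frac12|Q_2|$. Continuing in this way, we obtain cubes shrinking
to a point where the density of $A$ is neither $0$ nor $1$.

Thus $w\ge t_2$ a.e.\ in $B$. If $0\le\phi\in C_c^\infty(B)$, then
$\phi\le\phi w/t_2$ a.e., so $\phi\in\Vo(\Om)$ by \eqref{eq-dom}, and
$\E(w,\phi)=0$. Hence Corollary~\ref{cor-flat} applies to $-w$ as well.
Comparing with \eqref{eq-wmean} shows that $\essliminf_{x\to x_0}w(x)=m$.
Since $w$ is continuous in $\Om$, we conclude that $T=\{1\}$.
\end{proof}

\section{Discontinuous data}\label{sect-disc}

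\emph{In this section $x_0$ is irregular, i.e.\ $m>0$.}

\medskip

The following lemma requires no boundary condition.

\begin{lem}\label{lem-mean}
Assume that $v$ is essentially bounded in $B_R$ and that $\LL v\ge-f$ in
$\Om\cap B_R$. Then there is $\ell\in\R$ such that
$\fint_{B_r}|v-\ell|\,dx\to0$ as $r\to0$.
\end{lem}

\begin{proof}
By \eqref{eq-cut}, after changing $f$ and $R$, we may assume that $x_0=0$,
$f\ge0$ and $0\le v\le1$ in $\Rn$. Let
\[
S=\biggl\{t\ge0:\liminf_{r\to0}\fint_{B_r}(t-v)_+\,dx=0\biggr\}
\quad\text{and}\quad \ell=\sup S\in[0,1].
\]
For $t\in S$, apply Corollary~\ref{cor-stab}(a) to the pair $(tw/m,v)$ along
a suitable sequence of radii. By \eqref{eq-wmean}, it shows that
$v\ge t\theta-o(1)$ a.e., as $x\to0$. Hence
\begin{equation}\label{eq-lower}
v\ge\ell\theta-o(1)\quad\text{a.e., as }x\to0,
\end{equation}
and $\fint_{B_r}(\ell-v)_+\,dx\to0$. If the lemma fails, there are thus $c>0$
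and $r_j\to0$ such that $v_j(x)=v(r_jx)$ satisfies
\begin{equation}\label{eq-contra}
|\{y\in B_1:v_j(y)>\ell+c\}|\ge c .
\end{equation}
We shall show that $S$ then contains a number larger than $\ell$. Below,
$\Om$, $f$ and $\nu$ are rescaled together with $v_j$, and $j$ is large.

Let $w_j(x)=w(r_jx)$, and let $\eta$ be a cutoff function between $B_3$ and
$B_4$. Testing $\LL w_j\le0$ with $w_j\eta^p$ and using both inequalities in
\eqref{eq-Cacc} gives
\[
\iint_{B_3\times\Rn}|\de w_j|^p\,d\nu
\simle\iint\frac{\min\{|\de w_j|^{p-1},|\de\eta|^p\}}{|x-y|^{n+sp}}\,dx\,dy
\to0,
\]
by \eqref{eq-wmean} and dominated convergence. Put
\[
h_j(x)=1-\theta(r_jx)+\eps_j+\chi_{\{|x|\ge r_j^{-1/2}\}}.
\]
By \eqref{eq-lower}, we can choose $0<\eps_j\to0$ so that
$v_j-\ell+h_j\ge0$ a.e.\ in $\Rn$. Moreover, $h_j\to0$ in $L^1(B_1)$ and
$\iint_{B_3\times\Rn}|\de h_j|^p\,d\nu\to0$.

Fix $0<\tau\le\min\{1,c/2\}$. For $t\ge0$, let
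\[
\phi_{j,t}=\Bigl(1-\frac{v_j-\ell+2h_j}{\tau}-\zeta_0-t\Bigr)_+,
\quad A_{j,t}=\{\phi_{j,t}>0\},
\quad Y(t)=\limsup_{j\to\infty}|A_{j,t}|.
\]
Then $\phi_{j,t}\le1$, it vanishes outside $B_2$, and
$\phi_{j,t}\le(1-h_j/\tau)_+\le w_j/m\tau$. So Lemma~\ref{lem-energy} applies
to the pair $(1,(v_j-\ell)/\tau)$ with $\zeta=\zeta_0+t+2h_j/\tau$ and
$\sigma=1$. Since $F_{r_j}\to0$, it gives
\begin{equation}\label{eq-Dj}
D_{j,t}+[\phi_{j,t}]^p\simle|A_{j,t}|+o(1),\quad\text{as }j\to\infty,
\end{equation}
with a comparison constant independent of $\tau$. By \eqref{eq-Sob},
$(h-t)^pY(h)^{1/\xi}\simle Y(t)$ for $h>t\ge0$.

If $x\in A_{j,0}$ and $y$ belongs to the set in \eqref{eq-contra}, then
$\phi_{j,0}(y)=0$ and $v_j(y)-v_j(x)\ge c/2$. Hence
$c(c/\tau)^{p-1}\int\phi_{j,0}\,dx\simle D_{j,0}$, and \eqref{eq-Dj} shows
that $Y(\frac14)\simle c^{-p}\tau^{p-1}$. For small $\tau$, Stampacchia's
lemma applied to $Y^{1/\xi}$ therefore gives $Y(\frac12)=0$. Since
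$v_j\ge\ell+\tau/2-2h_j$ in $B_1\setm A_{j,1/2}$, we obtain
$\ell+\tau/2\in S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-disc}]
Let $a'<a$ and $b'>b$. By Proposition~\ref{prop-Z}, $(u-b')_+$ and
$(a'-u)_+$ belong to $Z(B_R)$ for small $R$. So $u$ is bounded near $x_0$, by
Lemmas~\ref{lem-Kato} and~\ref{lem-sup}. Lemma~\ref{lem-mean} provides $\ell$
with $\fint_{B_r}|u-\ell|\,dx\to0$, and \eqref{eq-ell} holds because $\Om$
has density $1$ at $x_0$.

Now apply Corollary~\ref{cor-stab}(b) to the pair $(u-b',(\ell-b')w/m)$. By
\eqref{eq-small}, $K$ can be chosen independently of $r$, and by
\eqref{eq-wmean}, the mean value in the estimate tends to $0$ as $r\to0$.
Hence $u\le b'+(\ell-b')\theta+o(1)$. Letting $b'\to b$ gives the upper
bound. The lower bound follows by considering $-u$.
\end{proof}

\section{The local case $s=1$}\label{sect-local}

\emph{In this section the equation is $\Delta_pu=0$, and $Pg$ is the Perron
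solution of $g\in C(\bdy\Om)$ as in \cite[Chapter~9]{HKM}.}

\medskip

Only the second bound in \eqref{eq-key} relies on nonlocality. The first one
suffices for the following result.

\begin{thm}
Let $x_0\in\bdy\Om$ be irregular. Then there is a continuous function
$\theta:\Om\to[0,1]$ such that, for every $g\in C(\bdy\Om)$, formula
\eqref{eq-main} holds for $u=Pg$ with some $\ell\in\R$.
\end{thm}

\begin{proof}
The map $g\mapsto Pg$ does not increase uniform distances and commutes with
adding constants. So there is $g_1\in\Lip_c(\Rn\setm\{x_0\})$ such that
$Pg_1$ does not tend to $0$ at $x_0$. Let $w=P|g_1|$, and define $m>0$ and
$\theta$ as before. For the same reason, and since $\limsup\theta=1$, it
suffices to consider $g\in\Lip_c(\Rn\setm\{x_0\})$.

Extend $u=Pg$ by $g$ outside $\Om$. Then $u-g\in W^{1,p}_0(\Om)$, by
\cite[Corollary~9.29]{HKM}. The test functions from Lemma~\ref{lem-Kato} show
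that $u_+$ and $u_-$ are subsolutions near $x_0$. By the weak Harnack
inequality \cite[Theorem~3.59]{HKM}, they converge in the mean to their
essential upper limits at $x_0$. Thus $\fint_{B_r}|u-\ell|\,dx\to0$ for some
$\ell$, and likewise \eqref{eq-wmean} holds.

For $a,b\in\Rn$ and $J(a)=|a|^{p-2}a$, we have
\[
(J(a)-J(b))\cdot(a-b)\simeq|J(a)-J(b)|\,|a-b|
\simeq(|a|+|a-b|)^{p-2}|a-b|^2.
\]
If $|a-b|>C_p|c|$ with $C_p$ large, then $X=(J(a)-J(b))\cdot(a-b-c)$ is
comparable to these quantities. Hence \eqref{eq-pt} holds for vectors, with
$d=a-b-c$; in its proof one compares $|a-b|$ with $C_p|c|$ instead of $|c|$.
This gives \eqref{eq-D} and \eqref{eq-phi} with gradients in place of
differences and with integrals over $A$. Also, \eqref{eq-trace} with
$d\mu=|\nabla u|^p\,dx$ is the usual Caccioppoli inequality. Together with
Sobolev's inequality, these are the only facts used to prove the first bound
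in \eqref{eq-key}. So Corollary~\ref{cor-stab} holds, without tails. Applying
it to $(\pm u,\pm\ell w/m)$ and letting $r\to0$ gives $u=\ell\theta+o(1)$.
\end{proof}

\end{document}
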